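\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\renewcommand{\phi}{\varphi}
\newcommand{\BA}{\mathbb A}\newcommand{\BF}{\mathbb F}\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}\newcommand{\CL}{\mathcal L}\newcommand{\CO}{\mathcal O}
\newcommand{\rC}{\mathsf C}\newcommand{\rD}{\mathsf D}
\newcommand{\an}{\mathrm{an}}\newcommand{\tot}{\mathrm{tot}}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\slope}{slope}\DeclareMathOperator{\Div}{div}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
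\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\title{Splitting radii of covers of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial real valuation $v$, and let $\phi\colon Y\to X=\BP^1_K$ be a separable cover of degree $n\ge2$. Away from the branch points, the preimage of a small disk consists of $n$ copies of that disk. The purpose of this paper is to determine exactly how far this persists, for every $n$ and in every residue characteristic.

Fix an open set $U\subseteq\BA^1_K$ over which $\phi$ is \'etale. For $x_0\in U(K)$, let $\mu(x_0)$ be the radius of the largest open disk around $x_0$ inside $U$, and let $\lambda(x_0)$ be the radius of the largest such disk over which $\phi$ splits. Radii are measured by valuations, so $\lambda\ge\mu$. If $Y$ is given by an equation $F(x,y)=0$ and $U$ is the locus where the discriminant $\Delta_F$ does not vanish, then
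\begin{equation}\label{equ-mu}
\mu(x_0)=\max_{k>0}\frac{v(\Delta_F(x_0))-v(\Delta_k(x_0))}{k},
\qquad \Delta_F(x_0+t)=\sum_k\Delta_k(x_0)t^k .
\end{equation}
When the residue characteristic $p$ is zero or exceeds $n$, we have $\lambda=\mu$. In the remaining cases wild ramification can separate the two functions, and the discriminant no longer determines $\lambda$ in general.

\textbf{Previous work.} Our starting point is Ossen's thesis \cite{Oss24}, which treats the case $n=p$. He shows that $\lambda$ then governs the semistable reduction of $Y$. His main result \cite[Theorems 3.30 and 3.33, Corollary 3.42]{Oss24} expresses $\lambda$ through $\mu$ and a maximum of minima of valuative functions on $Y^{\an}$. At the end of \cite[Section 3.5]{Oss24} he names two drawbacks of this formula: its complexity, and the fact that it lives on $Y^{\an}$ and not on $X^{\an}$. He works around them for plane quartics at $p=3$; see also \cite{Oss25}. Cyclic covers of degree $p$ had been studied earlier, notably in \cite{Col87} and \cite{LM06}. More recent explicit work on semistable reduction concerns hyperelliptic curves \cite{GP24} and, by a different method, plane quartics \cite{SSW26}.

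In arbitrary degree, the structure of wild ramification is described by the different function of Cohen, Temkin, and Trushin \cite{CTT16} and by Temkin's profile functions \cite{Tem17}. Bojkovi\'c and Poineau relate the latter to radii of convergence \cite{BP20}. These works do not express the invariants in terms of an equation for $Y$. Work on Eisenstein's theorem, such as \cite{DR79} and \cite{BB13}, gives inequalities for $\lambda$. We know of no earlier exact formula in arbitrary degree.

\textbf{Outline and results.} Section \ref{sec-functions} introduces the functions we study. In Section \ref{sec-analytic} we remove the restriction on the degree from Ossen's result. The function $\lambda$ turns out to come from the first of $n-1$ functions, which together also give the topological ramification index $n_\eta$, the different $\delta$, and the profile function.

\begin{ThmA}
Let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be the functions on $Y^{\an}$ obtained in Section \ref{sec-generic} from the explicit formula \eqref{equ-lambda-j}. For all but finitely many $x_0\in U(K)$,
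\[
\lambda(x_0)=\max\Big\{\mu(x_0),\ \max_{\phi(P)=x_0}\lambda_1(P)\Big\}.
\]
For every Type II point $\eta\in Y^{\an}$ whose image has radius $r$,
\[
n_\eta=1+\#\{j\mid\lambda_j(\eta)\ge r\},\qquad
\delta(\eta)=\sum_{j=1}^{n-1}\frac{\max\{\lambda_j(\eta)-r,0\}}{j(j+1)} .
\]
\end{ThmA}

Theorem \ref{thm-lambda} is a pointwise version with no exceptional $x_0$. The rational functions entering the $\lambda_j$ are found by solving one linear system and computing one characteristic polynomial. They do not depend on $v$. The idea of reading $\lambda$ from the Newton polygon of a function with a zero of high order is Ossen's. What makes it work in every degree is that we concentrate almost \emph{all} zeros of the function in one point.

In Section \ref{sec-universal} we remove both of the drawbacks mentioned above. We show that $\lambda$ always has the simple shape \eqref{equ-mu}.

\begin{ThmB}
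For all $n\ge2$ and $d\ge1$ there are integers $N\ge1$ and $k_1,\dots,k_s\ge0$, and polynomials $D_1,\dots,D_s$ over $\BZ$ in $x_0$ and the coefficients of $F$, with the following property. For every $K$ and every cover given by an equation $F(x,y)=0$ with $\deg_yF=n$ and $\deg_xF\le d$, we have on $U=\{\Delta_F\ne0\}$
\[
\lambda(x_0)=\max_{k_j>0}\frac{N\,v(\Delta_F(x_0))-v(D_j(x_0))}{k_j}.
\]
Moreover, if $\xi$ is the Type II point with center $x_0\in K$ and radius $r$, then
\[
\sum_{\phi(\eta)=\xi}n_\eta\,\delta(\eta)=v_\xi(\Delta_F)-\frac1N\min_j\big(v(D_j(x_0))+k_jr\big).
\]
\end{ThmB}

The same polynomials serve all fields and all primes at once. Theorem B comes from the semiampleness over $\BZ$ of a line bundle on a compactified space of covers. In characteristic zero this bundle is generated by the coefficients of the branch divisor, as in the branch morphism of \cite{FP02}. In characteristic $p$ these sections vanish on inseparable covers. We obtain further sections from a theorem of Keel \cite{Kee99} and combine the characteristics by a theorem of Witaszek \cite{Wit24}.

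Unlike Theorem A, Theorem B is an existence statement: we obtain no closed form for the $D_j$ and no bound for $N$. An explicit formula on $X$, still involving a minimum, is given in Corollary \ref{cor-norm}. Section \ref{sec-examples} contains examples. One of them shows that for the higher functions $\lambda_j$ a minimum cannot be avoided in general.

\section*{Notations and conventions}

\textbf{The ground field.} The letter $K$ always denotes a field as above, with valuation ring $\CO_K$, residue field $\kappa$, and value group $\Gamma_K$. We make no assumption on the characteristic of $K$ or of $\kappa$.

\textbf{Curves.} The curve $Y$ is smooth, projective, and connected, with genus $g_Y$ and function field $F_Y$. A Type II point $\eta\in Y^{\an}$ has valuation $v_\eta$, completed residue field $\CH(\eta)$, and reduction curve $C_\eta$ with function field $\kappa(\eta)$. If $\xi=\phi(\eta)$, then
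\[
n_\eta=[\CH(\eta):\CH(\xi)]=[\kappa(\eta):\kappa(\xi)],\qquad\sum_{\phi(\eta)=\xi}n_\eta=n .
\]
A \emph{valuative function} is a rational multiple of $\eta\mapsto v_\eta(f)$, where $f\in F_Y^\times$. We write $[f]\in\kappa(\eta)^\times$ for the reduction of a constant multiple of $f$ of valuation $0$. The branches at $\eta$ correspond to the closed points of $C_\eta$, and the slope of $v(f)$ along a branch is the order of $[f]$ at the corresponding point.

\textbf{Disks.} Once $x_0\in K$ is fixed, we put $t=x-x_0$ and $\rD(r)=\{v(t)>r\}$. The boundary point of this disk is $\xi_r$, with valuation $v_r(\sum a_lt^l)=\min_l(v(a_l)+lr)$. We say that $\xi_r$ has center $x_0$ and radius $r$. It is of Type II if and only if $r\in\Gamma_K$.

\section{The functions $\delta$, $\mu$, and $\lambda$}\label{sec-functions}

This section collects known facts in the form in which we need them.

\subsection{General points}

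Let $\eta\in Y^{\an}$ be of Type II, with image $\xi$ of radius $r$. By simultaneous semistable reduction \cite[Section 4]{ABBR15}, all but finitely many of the open disks with boundary point $\xi$ have a disjoint union of open disks as preimage. In each such preimage, at least one disk $\rC$ has boundary point $\eta$. We call a point $P\in\rC(K)$ \emph{general at $\eta$}, reserving the right to exclude finitely many further disks. In particular, given finitely many $f\in F_Y^\times$, we may assume that $v(f)$ is constant on $\rC$, with value $v_\eta(f)$.

\subsection{The function $\delta$}

Choose $u\in F_Y$ with $v_\eta(u)=0$ whose reduction is a separating element of $\kappa(\eta)/\kappa$. The \emph{different} at $\eta$ is
\begin{equation}\label{equ-delta}
\delta(\eta)=v_\eta(dx/du)-r .
\end{equation}
By \cite[Corollary 2.4.6]{CTT16}, this is the different of the extension $\CH(\eta)/\CH(\xi)$, written additively. (The function $\delta$ of \cite{Oss24} is $p/(p-1)$ times ours.) It extends to a non-negative piecewise affine function, and $\delta(\eta)=0$ if and only if $\kappa(\eta)/\kappa(\xi)$ is separable. We put
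\[
\delta^{\tot}(\xi)=\sum_{\phi(\eta)=\xi}n_\eta\,\delta(\eta).
\]

Let $P$ be general at $\eta$. Then $u-u(P)$ identifies $\rC$ with the open unit disk. Let $\eta_s$ be the point with center $P$ and radius $s\ge0$ in this coordinate, so that $\eta_0=\eta$. The function
\[
\psi_\eta(s)=v_{\eta_s}(x-x(P))-r
\]
is the \emph{profile function} at $\eta$, in additive notation. Away from its kinks, its slope is $n_{\eta_s}$. Temkin proves that it is the Herbrand function of $\CH(\eta)/\CH(\xi)$ \cite{Tem17}.

\subsection{The functions $\mu$ and $\lambda$}

Let $x_0\in U(K)$. We say that $\phi$ \emph{splits} over a disk if the preimage of the disk has $n$ connected components. We define
\begin{align*}
\mu(x_0)&=\inf\{r\mid\rD(r)\subseteq U^{\an}\},\\
\lambda(x_0)&=\inf\{r\ge\mu(x_0)\mid\text{$\phi$ splits over $\rD(r)$}\}.
\end{align*}
For $n=p$ this is Ossen's function $\lambda$, by the next lemma and \cite[Proposition 2.31]{Oss24}. Splitting amounts to the convergence of the Taylor series, at all points above $x_0$, of generators of the coordinate ring of $\phi^{-1}(U)$. Hence $\lambda(x_0)<\infty$, the cover splits over $\rD(r)$ for every real $r\ge\lambda(x_0)$, and $\lambda(x_0)$ does not change when $K$ is enlarged.

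\begin{Lem}\label{lem-splitting}
Let $r\in\Gamma_K$. Then $r\ge\lambda(x_0)$ if and only if $r\ge\mu(x_0)$ and $\delta^{\tot}(\xi_r)=0$.
\end{Lem}
\begin{proof}
Suppose that $\phi$ splits over $\rD(r)$, and let $\eta$ lie above $\xi_r$. Then $C_\eta\to C_{\xi_r}$ is unramified over the point corresponding to $\rD(r)$. So it is separable, and $\delta(\eta)=0$.

For the converse we argue as in \cite[Section 2.4]{Oss24}. Let $\rC$ be a component of $\phi^{-1}(\rD(r))$, of degree $e$. As $\rC\to\rD(r)$ is \'etale, the genus formula \cite[Theorem 6.2.7]{CTT16} reads
\[
2g(\rC)-2+2e=\sum_b\big(n_b-1-\slope_b\delta\big).
\]
Here $b$ runs over the branches pointing into $\rC$ from its boundary, and their multiplicities $n_b$ add up to $e$. All the slopes are non-negative, because $\delta\ge0$ and $\delta$ vanishes on the boundary. Thus $2e-2\le e-1$, and $e=1$.
\end{proof}

\section{An analytic expression for $\lambda$}\label{sec-analytic}

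In this section we prove Theorem A. We first work at one point of $Y$ and then let the point vary.

\subsection{Preliminaries}

Fix integers $h\ge g_Y$ and $m>2h$, and put $M=nm-h$. Note that $M>nh$. Let $P\in Y(K)$ be a point with image $x_0\ne\infty$.

\begin{Def}
A function $w\in F_Y^\times$ is \emph{adapted to $P$} if
\[
\Div(w)\ge M\cdot P-m\,\phi^*(\infty).
\]
\end{Def}

Adapted functions exist by the Riemann--Roch theorem. Write the characteristic polynomial of such a function over $K(t)$ as
\[
G(T)=\Nm(T-w)=\sum_{i=0}^ng_iT^i,\qquad g_i=\sum_la_{i,l}t^l .
\]
The $g_i$ are polynomials, and they satisfy
\begin{equation}\label{equ-degrees}
\deg g_i\le(n-i)m,\qquad g_0\ne0,\qquad t^M\mid g_0 .
\end{equation}
For $1\le j\le n-1$ we define
\begin{equation}\label{equ-lambda-j}
\lambda_j(w)=\max_{\substack{j<i'\le n\\0\le l'\le h\\M\le k\le nm}}\ \min_{\substack{1\le i\le j\\0\le l\le h}}\
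\frac{i'\,v(a_{i,l})-i\,v(a_{i',l'})-(i'-i)\,v(a_{0,k})}{(i'-i)k+il'-i'l}.
\end{equation}
Only indices of non-zero coefficients are admitted, and an empty minimum is $\infty$. The maximum is never empty, since $a_{n,0}=1$. The denominators are at least $M-nh>0$. Clearly $\lambda_1(w)\ge\dots\ge\lambda_{n-1}(w)>-\infty$. For $n=p$, the fractions with $i'=p$ have the same form as those in \cite[Theorem 3.33]{Oss24}.

For $r\in\BR$, put
\[
\gamma_0=v_r(g_0),\qquad\gamma_i=\min_{0\le l\le h}\big(v(a_{i,l})+lr\big)\quad(1\le i\le n).
\]
Clearing denominators in \eqref{equ-lambda-j} shows that $r\le\lambda_j(w)$ if and only if there is an index $i'>j$ such that
\begin{equation}\label{equ-criterion}
\gamma_{i'}<\infty\qquad\text{and}\qquad(i'-i)\gamma_0+i\gamma_{i'}\le i'\gamma_i\quad\text{for }1\le i\le j.
\end{equation}

\subsection{Newton polygons}

The next lemma says that the first side of the Newton polygon of $G$ belongs to a single point of $Y^{\an}$, and that its endpoint is determined by coefficients of low degree.

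\begin{Lem}\label{lem-first-side}
Let $r\in\Gamma_K$, and assume that $\phi^{-1}(\rD(r))$ is a disjoint union of open disks. Let $\eta$ be the boundary point of the disk $\rC$ containing $P$, and put $e=n_\eta$. Then:
\begin{enumerate}[(a)]
\item $v_\eta(w)>v_{\eta'}(w)$ for every $\eta'\ne\eta$ above $\xi_r$.
\item $v_r(g_e)=\gamma_e$.
\end{enumerate}
\end{Lem}
\begin{proof}
After scaling $t$ and $w$, we may assume that $r=0$ and that the largest value of $v_{\eta'}(w)$ on the fiber over $\xi_0$ is $0$. Let $E$ be the set of points of the fiber at which this value is attained. The polynomial $G/g_0=\Nm(1-T/w)$ has coefficients of non-negative valuation, and its reduction is
\begin{equation}\label{equ-reduction}
\sum_{i=0}^nq_iT^i=\prod_{\eta'\in E}\Nm_{\kappa(\eta')/\kappa(t)}(1-T/\overline w).
\end{equation}
Each non-zero $q_i$ is a constant multiple of $[g_i]/[g_0]$. By \eqref{equ-degrees}, for $i\ge1$ it vanishes at $t=\infty$ to order at least
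\[
M-(n-i)m=im-h\ge i(m-h).
\]
For $\eta'\in E$, the function $1/\overline w\in\kappa(\eta')$ is a root of the monic polynomial $\sum_iq_iZ^{n-i}$. It therefore vanishes to order at least $m-h>h$ at every point of $C_{\eta'}$ above $\infty$. Consequently,
\begin{equation}\label{equ-large-degree}
\deg\big(\overline w\colon C_{\eta'}\to\BP^1_\kappa\big)>h\qquad\text{for all }\eta'\in E.
\end{equation}

Now follow the path from $\eta$ to $P$ in $\rC$. The function $w$ has no pole on $\rC$ and vanishes at $P$ to order at least $M$. So $v(w)$ increases along the path with slope at least $M$, starting from $v_\eta(w)\le0$. Hence there is a Type II point $\eta_1$ on the path with $v_{\eta_1}(w)=0$, and the reduction of $w$ at $\eta_1$ has a zero of order at least $M$.

The morphism $w\colon Y\to\BP^1_K$ has degree at most $nm=M+h$. It sends $\eta_1$ and all points of $E$ to the Gauss point. The degrees of the reductions of $w$ at distinct points above the Gauss point add up to at most $\deg w$. By \eqref{equ-large-degree}, there is no room for a point of $E$ other than $\eta_1$. Thus $E=\{\eta_1\}$. In particular $\eta_1$ lies above $\xi_0$, so $\eta_1=\eta$. This proves (a).

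It follows from \eqref{equ-reduction} that $q_e=\pm\Nm(\overline w)^{-1}$. Each point of $C_\eta$ above $t=0$ is a branch leading into a disk on which $w$ is holomorphic, so $\overline w$ has no pole there. At the point corresponding to $\rC$, it has a zero of order at least $M$. Therefore $q_e$ has a pole of order at least $M$ at $t=0$. Since $\deg g_0\le nm$, the polynomial $[g_e]$ vanishes at $t=0$ to order at most $nm-M=h$. This is (b).
\end{proof}

\begin{Prop}\label{prop-degree}
In the situation of Lemma \ref{lem-first-side}, we have $n_\eta>j$ if and only if $r\le\lambda_j(w)$.
\end{Prop}
\begin{proof}
By part (a) of the lemma, the first side of the Newton polygon of $G$ with respect to $v_r$ has length $e=n_\eta$. That is,
\[
\frac{v_r(g_0)-v_r(g_i)}{i}\le v_\eta(w)\qquad(1\le i\le n),
\]
with equality for $i=e$ and strict inequality for $i>e$. We have $\gamma_i\ge v_r(g_i)$, with equality for $i=e$ by part (b). So $e$ is the largest index at which $\theta_i=(\gamma_0-\gamma_i)/i$ is maximal. Hence $e>j$ if and only if, for some $i'>j$, the number $\theta_{i'}$ is finite and at least as large as $\theta_1,\dots,\theta_j$. This is condition \eqref{equ-criterion}.
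\end{proof}

\begin{Thm}\label{thm-lambda}
Let $x_0\in U(K)$, and let $w_1,\dots,w_n$ be adapted to the $n$ points above $x_0$. Then
\[
\lambda(x_0)=\max\{\mu(x_0),\lambda_1(w_1),\dots,\lambda_1(w_n)\}.
\]
\end{Thm}
\begin{proof}
Enlarging $K$, we may assume that $\Gamma_K=\BR$. Denote the two sides by $\lambda$ and $\lambda'$. If $r>\lambda$, then $\phi^{-1}(\rD(r))$ is a disjoint union of disks and $n_\eta=1$ for every $\eta$ above $\xi_r$. Proposition \ref{prop-degree} gives $r>\lambda_1(w_i)$ for all $i$. Thus $\lambda\ge\lambda'$.

Suppose that $\lambda>\lambda'$. The cover splits over $\rD(\lambda)$, and every $\eta$ above $\xi_\lambda$ is the boundary point of one of the $n$ disks in the preimage. Proposition \ref{prop-degree} shows that $n_\eta=1$, so $\phi$ is a local isomorphism at each such $\eta$. Hence $\xi_r$ has $n$ preimages for some $r$ with $\mu(x_0)<r<\lambda$. Then $\delta^{\tot}(\xi_r)=0$, which contradicts Lemma \ref{lem-splitting}.
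\end{proof}

\subsection{Varying the point}\label{sec-generic}

Since $F_Y/K(x)$ is separable, there is a unique homomorphism of $K$-algebras $F_Y\to F_Y[[t]]$, $f\mapsto\tilde f$, with $\tilde x=x+t$ and $\tilde f\equiv f\bmod t$. Choose linearly independent functions $f_0,\dots,f_M\in H^0(Y,m\phi^*(\infty))$, and choose a non-zero solution $(b_0,\dots,b_M)\in F_Y^{M+1}$ of the $M$ linear equations
\[
b_0\tilde f_0+\dots+b_M\tilde f_M\equiv0\pmod{t^M}.
\]
The characteristic polynomial of $\sum z_if_i$ is a polynomial $\chi(z_0,\dots,z_M,x,T)$. We define $c_{i,l}\in F_Y$ by
\[
\chi(b_0,\dots,b_M,x+t,T)=\sum_{i,l}c_{i,l}\,t^lT^i .
\]
For all but finitely many $P\in Y(K)$, the function $w_P=\sum b_i(P)f_i$ is adapted to $P$, and its coefficients are $a_{i,l}=c_{i,l}(P)$.

\begin{Def}
We define $\lambda_j(\eta)$ by formula \eqref{equ-lambda-j}, with $v_\eta(c_{i,l})$ in place of $v(a_{i,l})$ and with the indices restricted to those for which $c_{i,l}\ne0$.
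\end{Def}

This makes sense outside the finitely many zeros and poles of the non-zero $c_{i,l}$. We have $\lambda_j(P)=\lambda_j(w_P)$ for all but finitely many $P$. So Theorem \ref{thm-lambda} gives the first assertion of Theorem A. It also shows that $c_{1,l}\ne0$ for some $l\le h$, so the $\lambda_j(\eta)$ are finite.

\begin{Rem}
It is not necessary to compute a smooth model of $Y$. Suppose that $F_Y$ is generated by a root $y$ of $T^n+\sum_{i<n}A_i(x)T^i$, where the $A_i$ are polynomials with $\deg A_i\le(n-i)d$. Put $h=(n-1)(dn-2)/2$. Then there are at least $M+1$ monomials $x^ay^b$ with $b<n$ and $a+db\le m$, and the $f_i$ may be chosen among them.
\end{Rem}

\begin{Thm}\label{thm-ramification}
Let $\eta\in Y^{\an}$ be a Type II point whose image has radius $r$, and put $\rho_j=\max\{\lambda_j(\eta)-r,0\}$. Then:
\begin{enumerate}[(a)]
\item $n_\eta=1+\#\{j\mid\lambda_j(\eta)\ge r\}$.
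\item $\displaystyle\psi_\eta^{-1}(z)=z-\sum_{j=1}^{n-1}\frac{\min\{z,\rho_j\}}{j(j+1)}$ for $z\ge0$.
\item $\displaystyle\delta(\eta)=\sum_{j=1}^{n-1}\frac{\rho_j}{j(j+1)}$.
\end{enumerate}
\end{Thm}
\begin{proof}
Choose $P$ general at $\eta$, contained in the disk $\rC$. Each $\lambda_j$ is constant on $\rC$, with value $\lambda_j(\eta)=\lambda_j(w_P)$. So (a) follows from Proposition \ref{prop-degree}.

Apply (a) to the points $\eta_s$ with $s\in\Gamma_K$, $s>0$. The image of $\eta_s$ has radius $r+\psi_\eta(s)$. We find that, away from its kinks, $\psi_\eta^{-1}$ has slope $1/e$ at $z>0$, where $e=1+\#\{j\mid\rho_j\ge z\}$. The sequence $\rho_j$ is non-increasing, so
\[
\frac1e=1-\sum_{j<e}\frac1{j(j+1)}=1-\sum_{\rho_j\ge z}\frac1{j(j+1)} .
\]
Integrating gives (b).

For large $s$, the linear term dominates the expansion of $x-x(P)$ in $u-u(P)$. Since $P$ is general, \eqref{equ-delta} yields
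\[
\psi_\eta(s)=s+v\big(\tfrac{dx}{du}(P)\big)-r=s+\delta(\eta).
\]
Comparison with (b) proves (c).
\end{proof}

This completes the proof of Theorem A.

\subsection{Norm trick}

Ossen uses norms to descend part of his description to $X$ in the case of quartics \cite[Section 4.5]{Oss24}. The following variant applies to every cover. Assume that $m>3h$. For $2\le i\le n$, put
\[
B=\sum_{l\le h}c_{1,l}t^l,\qquad Q_i=\Big(\sum_kc_{0,k}t^k\Big)^{i-1}\sum_{l\le h}c_{i,l}t^l .
\]
Using the norm of $F_Y/K(x)$, with $t$ and $Z$ as indeterminates, define $\beta_l,\alpha_{i,a,k}\in K(x)$ by
\[
\Nm(B)=\sum_l\beta_lt^l,\qquad\Nm(B^i+ZQ_i)=\sum_{a,k}\alpha_{i,a,k}Z^at^k .
\]

\begin{Cor}\label{cor-norm}
For all but finitely many $x_0\in U(K)$, we have
\[
\lambda(x_0)=\max\Big\{\mu(x_0),\ \max_{i\ge2,\,a\ge1,\,k}\ \min_l\ \frac{i\,v(\beta_l(x_0))-v(\alpha_{i,a,k}(x_0))}{k-il}\Big\},
\]
where only indices of non-zero coefficients are admitted.
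\end{Cor}
\begin{proof}
The denominators are positive, because $M>2nh$ and hence $k\ge(i-1)M>inh\ge il$. By \eqref{equ-criterion}, we have $r>\lambda_1(P)$ if and only if $v_r(Q_i(P)/B(P)^i)>0$ for all $i\ge2$. This holds for every $P$ above $x_0$ if and only if, for all $i\ge2$, the polynomial $\prod_P(1+ZQ_i(P)/B(P)^i)$ has coefficients of positive valuation in all degrees $a\ge1$. The last condition says that
\[
v(\alpha_{i,a,k}(x_0))+kr>i\min_l\big(v(\beta_l(x_0))+lr\big)
\]
for all $i\ge2$, $a\ge1$, and $k$. Solving for $r$ and using Theorem \ref{thm-lambda} gives the formula.
\end{proof}

\section{A universal expression for $\lambda$}\label{sec-universal}

In this section we prove Theorem B. Fix $n\ge2$ and $d\ge1$. Let $R$ be the polynomial ring over $\BZ$ in the coefficients of
\[
F=\sum_{i=0}^n\sum_{k=0}^dz_{i,k}\,x^ky^i .
\]
We give $z_{i,k}$ the \emph{weight} $k$. By an \emph{equation} over $K$ we mean a polynomial of this form with coefficients in $K$ that is irreducible and separable of degree $n$ over $K(x)$. It defines a cover $\phi\colon Y\to\BP^1_K$, which is \'etale where $\Delta_F\ne0$. The plane curve $F=0$ may be singular. Writing $\zeta$ for the Gauss point of $X^{\an}$, we put
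\[
\iota(F)=v_\zeta(\Delta_F)-\delta^{\tot}(\zeta).
\]
We will deduce Theorem B from the following statement.

\begin{Thm}\label{thm-gauss}
There are an integer $N\ge1$ and polynomials $D_1,\dots,D_s\in R$ such that
\[
\min_jv(D_j(F))=N\iota(F)
\]
for every $K$ and every equation $F$ over $K$.
\end{Thm}

\subsection{Preliminaries}

A line bundle is \emph{semiample} if a positive power of it is globally generated. We use the following two theorems.

\begin{Thm}[{\cite[Theorem 0.4]{Kee99}}]\label{thm-keel}
Let $\omega$ be the relative dualizing sheaf of the universal curve over a moduli stack of stable pointed curves, and let $\Sigma$ be the sum of the marked sections. Over a field of positive characteristic, $\omega(\Sigma)$ is semiample on the total space of the universal curve.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.2]{Wit24}}]\label{thm-witaszek}
A line bundle on a proper $\BZ$-scheme $T$ is semiample if its restrictions to $T_\BQ$ and to $T_{\BF_p}$, for all primes $p$, are semiample.
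\end{Thm}

We also need the Deligne pairing; see \cite[Section 6]{Del87} or \cite[Chapter XIII, \S5]{ACG11}. Let $\CC\to T$ be a flat projective family of nodal curves over a noetherian scheme, and let $\CL,\CA$ be line bundles on $\CC$. Their pairing $\langle\CL,\CA\rangle$ is a line bundle on $T$. It is multiplicative in each argument and commutes with base change.

If a section $\alpha$ of $\CA$ vanishes on no component of any fiber, then its zero scheme $Z(\alpha)$ is finite and flat over $T$, and $\alpha$ determines an isomorphism $\Nm_{Z(\alpha)/T}\CL\cong\langle\CL,\CA\rangle$. So the norm of a section $\sigma$ of $\CL$ defined near $Z(\alpha)$ is a section $\langle\sigma,\alpha\rangle$ of the pairing. The same construction is available with the roles of $\sigma$ and $\alpha$ exchanged. When $Z(\sigma)$ and $Z(\alpha)$ are finite and disjoint, both constructions give the same nowhere vanishing section.

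\begin{Lem}\label{lem-pairing}
If $\CL$ and $\CA$ are globally generated on $\CC$, then $\langle\CL,\CA\rangle$ is globally generated on $T$.
\end{Lem}
\begin{proof}
This is the usual construction of a resultant. Choose finitely many generating sections of each bundle. Let $\sigma$ and $\alpha$ be their generic linear combinations, over $W=T\times\BA^a\times\BA^b$. Let $W_1,W_2\subseteq W$ be the open sets over which $Z(\sigma)$ and $Z(\alpha)$, respectively, are finite.

The section $\langle\sigma,\alpha\rangle$ is defined on $W_1$ and on $W_2$. The two definitions agree on the open subset $W_0\subseteq W_1\cap W_2$ where the zero schemes are disjoint. This subset is dense in every fiber of the smooth morphism $W\to T$, so they agree on all of $W_1\cap W_2$. In each fiber, the complement of $W_1\cup W_2$ is a product of two proper closed subsets, so it has codimension at least two. Thus $W$ has depth at least two along this complement, and the section extends to $W$.

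The extension is a polynomial whose coefficients are global sections of $\langle\CL,\CA\rangle$. They have no common zero, because the polynomial vanishes nowhere on $W_0$.
\end{proof}

\subsection{A proper family of covers}

We rigidify a cover by marking three of its fibers. This device comes from de Jong's three point lemma \cite[Section 4]{dJ96}.

\begin{Lem}\label{lem-three-points}
Suppose that $\phi\colon Y\to\BP^1_K$ is \'etale over $0,1,\infty$. Then $\phi$ extends to a morphism from the stable model of $Y$, marked by these three fibers, to $\BP^1_{\CO_K}$.
\end{Lem}
\begin{proof}
It suffices to show that every $\eta$ above $\zeta$ corresponds to a component of the special fiber \cite[Theorem 5.13]{ABBR15}. If it does not, then $\eta$ lies in an open disk with at most one marked point or in an open annulus with none. In both cases, all but at most two of the branches at $\eta$ lead into a connected component of $Y^{\an}\setminus\{\eta\}$ without marked points.

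On the other hand, for each $c\in\{0,1,\infty\}$, some branch at $\eta$ leads into a component of the preimage of the residue disk of $c$. This component maps onto the residue disk, so it contains a marked point. The three branches so obtained are distinct, a contradiction.
\end{proof}

Let $S^\circ\subseteq\Spec R$ be the open set on which $F$ defines a smooth curve of bidegree $(d,n)$ in $\BP^1\times\BP^1$ that is \'etale over $x=0,1,\infty$. By Bertini's theorem, $S^\circ$ has points in every characteristic. These curves are geometrically connected of genus $g=(n-1)(d-1)$, and every $F\in S^\circ(K)$ is an equation.

\begin{Prop}\label{prop-family}
There exist a normal integral scheme $T$ proper over $\BZ$, a stable $3n$-pointed curve $(\CC,\Sigma)$ over $T$, and a morphism $\phi\colon\CC\to\BP^1_T$ with the following property. A dense open subset $T^\circ\subseteq T$ is finite and surjective over $S^\circ$, and over $T^\circ$ the triple $(\CC,\phi,\Sigma)$ is the curve $F=0$ with its projection $x$ and its fibers over $0,1,\infty$.
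\end{Prop}
\begin{proof}
Ordering the three fibers gives a finite \'etale cover $S'\to S^\circ$ and a morphism $S'\to\overline{\mathcal M}_{g,3n}$. Choose a finite surjective morphism $V\to\overline{\mathcal M}_{g,3n}$ from a scheme \cite[Th\'eor\`eme 16.6]{LMB00}. Then $V$ is proper over $\BZ$ and carries a stable pointed curve $\CC_V$. Let $T^\circ$ be the normalization of a reduced irreducible component of $S'\times_{\overline{\mathcal M}_{g,3n}}V$ dominating $S^\circ$.

The graph of $x$ defines a morphism from $T^\circ$ to a Hilbert scheme $H$ of $\CC_V\times\BP^1$ over $V$, with fixed Hilbert polynomial. By Nagata's theorem and normalization, $T^\circ$ is a dense open subset of a normal integral scheme $T$ proper over $H$, and hence over $\BZ$. Let $\CC$ be the pullback of $\CC_V$. We obtain a closed subscheme $\mathcal G\subseteq\CC\times\BP^1$, flat over $T$, which is the graph of $x$ over $T^\circ$.

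It remains to see that $\mathcal G\to\CC$ is an isomorphism. By flatness and properness, this may be checked on the fibers over $T$. Every point of $T\setminus T^\circ$ is the image of the closed point under a morphism $\Spec\CO_K\to T$, for some $K$, that sends the generic point into $T^\circ$. The pullback of $\mathcal G$ to $\CO_K$ is flat, so it is the closure of its generic fiber. By Lemma \ref{lem-three-points}, this closure is the graph of a morphism on $\CC_{\CO_K}$.
\end{proof}

\subsection{The branch bundle}

We apply the Deligne pairing to this family and put
\[
\CL=\omega_{\CC/T}(\Sigma),\qquad\CA=\phi^*\CO(1),\qquad\CB=\langle\CL,\CA\rangle .
\]
Write $x=X_1/X_0$, where $X_0,X_1$ are the standard sections of $\CA$. The differential $dx/x$ is a regular section of $\CL$ over $T^\circ$, and also on $\phi^{-1}(\mathbb G_m)$. Let $x_0$ be the coordinate on a copy of $\BA^1$. Then
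\[
\Theta=\langle dx/x,\ X_1-x_0X_0\rangle
\]
is defined on $T^\circ\times\BA^1$, and at all points $(\tau,x_0)\in T\times\BA^1$ for which $x_0\ne0$ and $\phi_\tau^{-1}(x_0)$ is finite. The remaining points lie over $T\setminus T^\circ$, and only finitely many of them lie over each $\tau$. So they form a closed subset of codimension at least two. By normality, $\Theta$ extends to a polynomial
\[
\Theta=\sum_k\Theta_kx_0^k,\qquad\Theta_k\in H^0(T,\CB).
\]

\begin{Prop}\label{prop-semiample}
The line bundle $\CB$ is semiample on $T$.
\end{Prop}
\begin{proof}
Let $\tau$ be a geometric point of characteristic zero. For general $x_0$, the fiber $\phi_\tau^{-1}(x_0)$ consists of smooth unmarked points at which $\phi_\tau$ is \'etale. The differential $dx/x$ generates $\CL$ at these points, so $\Theta(\tau,x_0)\ne0$. Hence the $\Theta_k$ generate $\CB$ on $T_\BQ$.

Now let $p$ be a prime. By Theorem \ref{thm-keel}, a power $\CL^q$ is globally generated on $\CC_{\BF_p}$. By Lemma \ref{lem-pairing}, the bundle $\CB^q=\langle\CL^q,\CA\rangle$ is globally generated on $T_{\BF_p}$. We conclude by Theorem \ref{thm-witaszek}.
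\end{proof}

Every $\tau\in T^\circ(K)$ extends to an $\CO_K$-point of $T$. The pullback of $\CB$ is a lattice in the line $\CB_\tau$. It defines a valuation on $\CB_\tau$ and its powers, which we also denote by $v$.

\begin{Lem}\label{lem-metric}
The section $\Theta_0$ vanishes nowhere on $T^\circ$. If $\tau\in T^\circ(K)$ lies above $F\in S^\circ(K)$, then
\[
v(\Theta_0(\tau))=v(\Delta_F(0))-\iota(F).
\]
\end{Lem}
\begin{proof}
Over $T^\circ$, the differential $dx/x$ generates $\CL$ along $\phi^{-1}(0)$. This proves the first claim.

Let $Y=\CC_\tau$. The divisor of $dx/x$ as a section of $\omega_Y(\Sigma)$ is the ramification divisor plus $\phi^*(1)$. As the curve $F=0$ is smooth, the ramification divisor pushes forward to the divisor of zeros of $\Delta_F$. Computing $\Theta$ as a norm from the zero scheme of $dx/x$, we find
\begin{equation}\label{equ-theta}
\Theta(\tau,x_0)=\epsilon\,(x_0-1)^n\Delta_F(x_0)
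\end{equation}
for some non-zero $\epsilon\in\CB_\tau$.

Next, choose $x_0\in\CO_K$ outside finitely many residue classes. Then \eqref{equ-theta} has valuation $v(\epsilon)+v_\zeta(\Delta_F)$. We compute this valuation again, as a norm from the fiber over $x_0$, which is finite and flat over $\CO_K$. This gives
\[
v(\Theta(\tau,x_0))=\sum_{\phi(P)=x_0}v\Big(\frac{dx}{x\,\omega_P}(P)\Big),
\]
where $\omega_P$ generates $\CL$ at the specialization of $P$ on $\CC_{\CO_K}$. Each $P$ is general at some $\eta$ above $\zeta$, and each $\eta$ occurs $n_\eta$ times. The point $P$ specializes to a general point of the component belonging to $\eta$. So we may take $\omega_P=du$, with $u$ as in \eqref{equ-delta}, and $P$ contributes $\delta(\eta)$.

Therefore $v(\epsilon)+v_\zeta(\Delta_F)=\delta^{\tot}(\zeta)$, that is, $v(\epsilon)=-\iota(F)$. Now put $x_0=0$ in \eqref{equ-theta}.
\end{proof}

\subsection{The polynomials $D_j$}

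\begin{proof}[Proof of Theorem \ref{thm-gauss}]
By Proposition \ref{prop-semiample}, a power $\CB^q$ is generated by finitely many sections $\sigma_i$. The functions
\[
e_i=\Delta_F(0)^q\,\sigma_i/\Theta_0^q
\]
are regular on $T^\circ$. Let $\tau\in T^\circ(K)$ lie above $F$. Since the $\sigma_i$ generate $\CB^q$ on all of $T$, we have $\min_iv(\sigma_i(\tau))=0$. So Lemma \ref{lem-metric} gives
\begin{equation}\label{equ-upstairs}
\min_iv(e_i(\tau))=q\,\iota(F).
\end{equation}

Let $\nu$ be the degree of $T^\circ\to S^\circ$, and put $N=q\nu$. With indeterminates $u_i$, let $D_1,\dots,D_s$ be the coefficients of the norm of $\sum_iu_ie_i$ from $T^\circ$ to $S^\circ$. They are regular functions on the normal scheme $S^\circ$. Passing to a Galois closure shows that the value of the norm at $F\in S^\circ(K)$ is a product of $\nu$ linear forms $\sum_iu_ie_i(\tau)$, where each $\tau$ lies above $F$. By \eqref{equ-upstairs} and Gauss's lemma,
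\begin{equation}\label{equ-downstairs}
\min_jv(D_j(F))=N\iota(F)\qquad\text{for all $K$ and all }F\in S^\circ(K).
\end{equation}

We claim that $D_j\in R$. We must show that $D_j$ has non-negative order along every prime element $\pi\in R$. If $\pi$ is a prime number, this holds because $S^\circ$ contains the generic point of $\Spec R/(\pi)$. Otherwise the $\pi$-adic valuation on the fraction field of $R$ has residue characteristic zero. Embed this valued field in a field $K$ and apply \eqref{equ-downstairs} to the generic polynomial $F$. All residue field extensions are separable, so $\iota(F)=v_\zeta(\Delta_F)\ge0$. The claim follows.

Finally, let $F$ be any equation over $K$. The set $S^\circ(K)$ is Zariski open and non-empty, so $F$ is a limit of elements $F'\in S^\circ(K)$ in the valuation topology. If $F'$ is close enough to $F$, then $v_\zeta(\Delta_{F'})=v_\zeta(\Delta_F)$, and by Krasner's lemma
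\[
\CH(\zeta)[y]/(F')\cong\CH(\zeta)[y]/(F)=\prod_{\phi(\eta)=\zeta}\CH(\eta).
\]
Hence $\iota(F')=\iota(F)$. As the $D_j$ are polynomials, we may pass to the limit in \eqref{equ-downstairs}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The value $\iota(F(cx,y))$ is the same for all $c\in\CO_K^\times$. If $D\in R$ has components $D^{(k)}$ of weight $k$, then $D(F(cx,y))=\sum_kc^kD^{(k)}(F)$. Since $\kappa$ is infinite, the minimum over $c\in\CO_K^\times$ of the valuation of this sum is $\min_kv(D^{(k)}(F))$. So Theorem \ref{thm-gauss} remains true when the $D_j$ are replaced by their components. We may therefore assume that $D_j$ is homogeneous of some weight $k_j\ge0$.

Define $D_j(x_0)$ to be the value of $D_j$ at $F(x_0+x,y)$. Let $r\in\Gamma_K$, choose $c$ with $v(c)=r$, and apply Theorem \ref{thm-gauss} to $F(x_0+cx,y)$. This gives
\begin{equation}\label{equ-polygon}
\min_j\big(v(D_j(x_0))+k_jr\big)=N\big(v_r(\Delta_F)-\delta^{\tot}(\xi_r)\big),
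\end{equation}
which is the second formula of Theorem B.

Now suppose that $\Delta_F(x_0)\ne0$. We have $v_r(\Delta_F)\le v(\Delta_F(x_0))$, with equality if and only if $r\ge\mu(x_0)$. Moreover $\delta^{\tot}(\xi_r)\ge0$. By Lemma \ref{lem-splitting}, the right-hand side of \eqref{equ-polygon} is thus at most $Nv(\Delta_F(x_0))$, with equality if and only if $r\ge\lambda(x_0)$. In other words,
\[
r\ge\lambda(x_0)\quad\iff\quad v(D_j(x_0))+k_jr\ge Nv(\Delta_F(x_0))\ \text{ for all }j.
\]
The inequalities with $k_j=0$ hold for large $r$, hence for all $r$. The others give the formula for $\lambda(x_0)$, because $\Gamma_K$ is dense in $\BR$.
\end{proof}

\begin{Rem}
For a smaller open set $U'\subseteq U$, the corresponding functions satisfy $\lambda_{U'}=\max\{\mu_{U'},\lambda_U\}$. Every \'etale affine chart in the sense of \cite[Section 3.1]{Oss24} arises in this way, by clearing denominators in the minimal polynomial of its generator. So Theorem B covers all cases of Ossen's formula.
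\end{Rem}

\section{Examples}\label{sec-examples}

We first evaluate \eqref{equ-lambda-j} for two covers where the result can be checked independently. The last example shows the limits of Theorem B.

\begin{Ex}
Consider the cover $x=u^4$ over $\mathbb C_2$, with $v(2)=1$. We take $h=0$, $m=1$, and $w=(u-u(P))^4$. Then $g_0=t^4$, and
\[
G|_{t=0}=T^4-8x_0T^3-112x_0^2T^2-256x_0^3T .
\]
Formula \eqref{equ-lambda-j} gives $\lambda_1=v(x)+3$ and $\lambda_2=\lambda_3=v(x)+2$. The first value is the known radius of convergence of the binomial series for $(x_0+t)^{1/4}$. On the path from $0$ to $\infty$, Theorem \ref{thm-ramification} gives $n_\eta=4$ and
\[
\delta(\eta)=\frac32+\frac26+\frac2{12}=2=v(4),
\]
in agreement with \eqref{equ-delta}.
\end{Ex}

\begin{Ex}
Let $K$ have characteristic $2$, and consider $y^2+y=x^3$ with $U=\BA^1_K$. We take $h=1$ and $m=3$, and put $\beta=x_0+x_0^4$. An adapted function is obtained from $(1+\beta^2t)(y-y(P))$ by removing the terms of degree at most $3$ of its Taylor series. Its characteristic polynomial is
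\[
G=T^2+(1+\beta^2t)T+\beta^4t^5+(1+\beta^6)t^6 .
\]
Theorem \ref{thm-lambda} gives
\[
\lambda(x_0)=\max_{k=5,6}\ \min_{l=0,1}\frac{2v(a_{1,l})-v(a_{0,k})}{k-2l}=\max\{0,-2v(x_0)\}.
\]
The same value is obtained from the Artin--Schreier normal form of the cover, $z^2+z=t^3+(x_0^2+\sqrt{x_0})\,t$.
\end{Ex}

\begin{Ex}
Let $K$ have characteristic $p>2$, and consider $x=u^{2p}+u$ with $U=\BA^1_K$. (Polynomials of this kind appear in \cite[Section 2.5]{Tem17}.) Preimages of disks under a polynomial are unions of disks, so Proposition \ref{prop-degree} applies to every $r\in\Gamma_K$. With $a=u(P)$ and $z=u-a$, we have $t=z^{2p}+2a^pz^p+z$. Reading off the local degrees gives
\[
\lambda(x_0)=\lambda_1(P)=\max\Big\{0,-\frac{v(x_0)}{2p-2}\Big\},\qquad
\lambda_p(P)=2p\min\{0,v(a)\}.
\]
The function $\lambda$ has the shape predicted by Theorem B. It is not constant although the discriminant is, so the $D_j$ cannot in general be polynomials in the coefficients of the discriminant.

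The function $\lambda_p$ is not constant, but it is bounded above. A valuative function that is bounded above on a projective curve is constant. Hence $\lambda_p$ is not a maximum of valuative functions, and the minimum in \eqref{equ-lambda-j} cannot be removed for all $j$.
\end{Ex}

\end{document}
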